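\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\Pf}[1]{\medskip\noindent{\bf #1:}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Whitehead products and topology of symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of two theorems of K\c edra. They assert that the
rational cohomology algebra is infinitely generated for isotropy groups
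of transitive actions on rationally hyperbolic spaces, and for
symplectomorphism groups of small blow-ups of simply connected
4-manifolds with $b_2>2$. The first proof is a cup length estimate.
The second is a calculation with Whitehead products and uses no
holomorphic curves.
\end{abstract}

\section{Introduction}\label{S:intro}

Suppose that a topological group $G$ acts transitively on a space $X$.
As in K\c edra's paper \cite{k}, it is understood throughout that
evaluation at a point gives a (Serre) fibration
$$G_{pt}\to G\stackrel{ev}{\longrightarrow}X.$$
A {\bf rationally hyperbolic} space is a simply connected space of finite
rational type and finite Lusternik--Schnirelmann category whose rational
homotopy has infinite total dimension. The first main result of \cite{k}
is the following.

\begin{thm}\label{T:iso}
Let $G$ act transitively on a rationally hyperbolic space $X$. Then the
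algebra $H^*(G_{pt};\Q)$ is not finitely generated.
\end{thm}

The original proof quotes the bound of F\'elix and Halperin on rational
Gottlieb groups, which rests on their mapping theorem \cite{fh}. Here we
prove the necessary bound directly. The generators of $H^*(G;\Q)$ dual to
the image of $ev_*$ vanish on $G_{pt}$, so long products of them are
zero. Since they generate a free algebra, there are only finitely many.

\medskip

For the second result, fix a Darboux chart centred at a point $m_0$ of a
symplectic manifold $(M,\om)$. Let $\widetilde M_\eps$ be the blow-up of
the ball of capacity $\eps$ about $m_0$ in this chart.

\begin{thm}\label{T:infty}
Let $(M,\om)$ be a closed simply connected symplectic 4-manifold with
$b_2(M)>2$. For every sufficiently small $\eps>0$,
$$\pi_n(\Symp(\widetilde M_\eps))\otimes\Q\neq 0
\qquad\text{for all } n\geq 4.$$
Consequently neither $\Symp(\widetilde M_\eps)$ nor its identity
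component has a finitely generated rational cohomology algebra.
\end{thm}

K\c edra proved infinite generation when $M$ is not a blow-up of a
rational or ruled surface, and Pinsonnault \cite{p} removed this
restriction. Their proofs first show that the exceptional class has an
embedded $J$-holomorphic representative for every compatible $J$. A
theorem of Lalonde and Pinsonnault \cite{lp} then identifies
$\Symp(\widetilde M_\eps)$, up to homotopy, with the stabilizer of a ball
in $M$. Finally this stabilizer is compared with that of a point, to
which the Gottlieb bound and the hyperbolicity of $M$ are applied.

Our proof needs none of these steps. Moving the centre of the blow-up
gives a symplectic bundle over $M$. Suppose that it is trivial over a
sphere $\al\in\pi_k(M)$, where $k\geq5$. From a trivialization we read
off two vanishing Whitehead products, and they force $\al$ to commute
with $\pi_2(M)$ in $H_*(\Om M;\Q)$. On the other hand, three disjoint
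surfaces in $M$ produce, in every degree, an $\al$ which does not commute
with $\pi_2(M)$. Apart from the definition of the blow-up, the only
symplectic tool is Moser's method.

\medskip

The closest earlier argument is due to McDuff \cite{m}. She studies the
same bundle, and proves topologically that a loop over which it is trivial
is central in $\pi_1(M)$. Our argument is an analogue of this for higher
homotopy groups, with Lemma~\ref{L:e} in place of her
intersection-theoretic Lemma~2.2. The family of Darboux balls from which
the bundle is built appears already in \cite{k}; we include its
construction. As for Theorem~\ref{T:iso}, the cup length estimate is
classical \cite{bg}. The idea of opposing nilpotence to the freeness of
$H^*(G;\Q)$ is used for degree two classes in \cite{k2}, and a finer
study of evaluation maps by means of minimal models is made in \cite{fl}.

\section{Pontryagin algebra methods}\label{S:rat}

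We state here the classical results on the homology of groups and loop
spaces that will be used. See \cite{fht} for general background.

\subsection{Cohomology of topological groups}

For a path connected topological group $K$ put
$\Pi^*(K)=\bigoplus_{k\geq1}\operatorname{Hom}(\pi_k(K),\Q)$. We write
$\La V$ for the free graded commutative algebra on $V$.

\begin{thm}[Milnor--Moore, Poincar\'e--Birkhoff--Witt]\label{T:mm}
There is an injective homomorphism of graded algebras
$$\La\Pi^*(K)\to H^*(K;\Q),$$
natural for continuous group homomorphisms. It is bijective if each
$\Pi^k(K)$ is finite dimensional.
\end{thm}

This is the dual form of two standard statements about the Samelson Lie
algebra $L=\pi_*(K)\otimes\Q$. The Hurewicz map induces an isomorphism of
Hopf algebras $UL\cong H_*(K;\Q)$ \cite[Appendix]{mm}, and symmetrization
is a natural isomorphism of coalgebras $\La L\cong UL$
\cite[Appendix~B]{q}.

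\begin{cor}\label{C:fg}
If $K$ is a topological group and $H^*(K;\Q)$ is a finitely generated
algebra, then $\bigoplus_{k\geq1}\pi_k(K)\otimes\Q$ is finite dimensional.
\end{cor}

\Pf{Proof}
The cohomology of the identity path component is a quotient of
$H^*(K;\Q)$, so we may take $K$ path connected. Each $H^k(K;\Q)$ is then
finite dimensional, and hence so is each $\Pi^k(K)$. Thus
$H^*(K;\Q)=\La\Pi^*(K)$, which is finitely generated only if
$\dim\Pi^*(K)<\infty$.
\qed

\subsection{Whitehead products}

For a simply connected space $Y$, let $A(Y)=H_*(\Om Y;\Q)$ be its
{\bf Pontryagin algebra}, and let
$$h:\pi_k(Y)\cong\pi_{k-1}(\Om Y)\to A_{k-1}(Y)$$
be the Hurewicz homomorphism. Brackets denote Whitehead products in
$\pi_*(Y)$ and graded commutators in $A(Y)$. By the definition of the
Whitehead product, $[a,b]=0$ whenever $a$ and $b$ are the restrictions
of one map $S^k\times S^l\to Y$ to the two factors.

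\begin{thm}[Samelson \cite{s}]\label{T:sam}
For $a\in\pi_k(Y)$ and $b\in\pi_l(Y)$ we have
$h([a,b])=\pm[h(a),h(b)]$.
\end{thm}

\subsection{Wedges}

\begin{thm}[\cite{b}; see also {\cite[\S1]{dk}}]\label{T:wedge}
Let $Y$ and $Z$ be simply connected CW-complexes of finite type. The
inclusions identify $A(Y\vee Z)$ with the free product of the algebras
$A(Y)$ and $A(Z)$.
\end{thm}

Since $\Om\CP\simeq S^1$, we have $A(\CP)=\Q\langle x\rangle/(x^2)$, where
$x$ is the image under $h$ of the generator of $\pi_2(\CP)$. We need two
cases of the theorem.

\begin{itemize}
\item[(W1)] The algebra $A(Y\vee\CP)$ has a second grading, by the number
of occurrences of $x$. The part without $x$ is $A(Y)$, and projection to
this part is induced by $Y\vee\CP\to Y$. The part with one $x$ is
isomorphic to $A(Y)\otimes A(Y)$, by $v\otimes w\mapsto vxw$.

\item[(W2)] The algebra $A(\CP\vee\CP\vee\CP)$ is generated by
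$x_1,x_2,x_3$, subject only to $x_i^2=0$. The words in which no two
adjacent letters are equal form a basis.
\end{itemize}

\section{Cup length and proof of Theorem \ref{T:iso}}\label{S:iso}

Recall that $\cat(X)\leq m$ means that $X$ is covered by open sets
$U_0,\dots,U_m$, each contractible in $X$.

\begin{thm}\label{T:rank}
Let $G$ act transitively on a simply connected space $X$ with
$\cat(X)\leq m$. Then the image of
$ev_*:\pi_*(G)\otimes\Q\to\pi_*(X)\otimes\Q$ has total dimension at
most $m$.
\end{thm}

\Pf{Proof}
As $\pi_1(X)=0$, the identity path component of $G$ meets $G_{pt}$ in
the identity path component of $G_{pt}$. So we may assume that both
groups are path connected. By the exact homotopy sequence, the graded
dual of the image of $ev_*$ is
$$V=\ker\bigl(\Pi^*(G)\to\Pi^*(G_{pt})\bigr).$$
Suppose that $V$ contains linearly independent homogeneous elements
$v_0,\dots,v_m$, and regard them as classes in $H^*(G;\Q)$ by
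Theorem~\ref{T:mm}. Injectivity gives $v_0\cdots v_m\neq0$, and
naturality shows that each $v_i$ restricts to zero on $G_{pt}$.

Lifting a contraction of $U_i$ to $pt$ deforms the inclusion
$ev^{-1}(U_i)\to G$, precomposed with a CW-approximation, into $G_{pt}$.
Hence $v_i$ vanishes on $ev^{-1}(U_i)$ and comes from
$H^*(G,ev^{-1}(U_i);\Q)$. These open sets cover $G$, so the product
$v_0\cdots v_m$ comes from $H^*(G,G;\Q)=0$. This is a contradiction.
\qed

\Pf{Proof of Theorem \ref{T:iso}}
By Theorem~\ref{T:rank}, the connecting homomorphism
$$\pi_k(X)\otimes\Q\to\pi_{k-1}(G_{pt})\otimes\Q$$
is injective for all large $k$. Its source is nonzero for infinitely many
$k$, because $X$ is rationally hyperbolic. Now apply Corollary~\ref{C:fg}
to $G_{pt}$.
\qed

\section{Small blow-ups have large symplectomorphism groups}\label{S:infty}

\subsection{The argument}

Let $M$ be as in Theorem~\ref{T:infty}. We use the following notation.

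\begin{itemize}
\item $N=\widetilde M_\eps$ is the blow-up. It is simply connected.
\item $\Sigma\subset N$ is the exceptional sphere, and $e\in\pi_2(N)$ is
its class.
\item $\mathbb P(TM)\to M$ is the bundle of complex tangent lines for an
almost complex structure compatible with $\om$. Its fibre over $m_0$ is
identified with $\Sigma$.
\end{itemize}

\noindent
Three lemmas are needed; their proofs are in Section~\ref{SS:proofs}.
The first describes the family of blow-ups of $M$ at all its points.

\begin{lemma}\label{L:family}
For every sufficiently small $\eps$ there are a bundle $p:E\to M$ with
$p^{-1}(m_0)=N$ and structure group $\Symp(N)$, a map
$j:\mathbb P(TM)\to E$ over $M$, and a map $q:E\to M$, such that:
\begin{enumerate}
\item over $m_0$, the map $j$ is the inclusion $\Sigma\subset N$;
\item $q\circ j=p\circ j$;
\item the {\bf blow-down} $\be=q|_N:N\to M$ is surjective on $\pi_2$ and
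sends a tubular neighbourhood of $\Sigma$ to $m_0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:e}
Let $z\in\pi_k(N)$, where $k\geq2$. If $[z,e]=0$, then $h(\be_*z)=0$.
\end{lemma}

\begin{lemma}\label{L:long}
For every $k\geq2$ there are $\al\in\pi_k(M)$ and $a\in\pi_2(M)$ with
$[h(a),h(\al)]\neq0$.
\end{lemma}

\Pf{Proof of Theorem \ref{T:infty}}
Take $\eps$ as in Lemma~\ref{L:family}. Let $k\geq5$ and choose $\al$ and
$a$ as in Lemma~\ref{L:long}. The principal bundle of $E$ has a
connecting homomorphism
$$\partial:\pi_k(M)\to\pi_{k-1}(\Symp(N)),$$
and $\partial\al$ is the clutching class of $\al^*E$. We show that
$\partial\al$ has infinite order. In view of Corollary~\ref{C:fg}, this
proves the theorem.

Suppose that the order is finite. The group
$\pi_{k-1}(U(2))=\pi_{k-1}(S^3)$ is finite as well. So, after replacing
$\al$ by a nonzero multiple, we may represent it by a map
$\al:(S^k,s_0)\to(M,m_0)$ for which both $\al^*E$ and the complex bundle
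$\al^*TM$ are trivial. Choose trivializations equal to the identity over
$s_0$. In these trivializations $j$ becomes $(s,y)\mapsto(s,g(s,y))$ and
$q$ becomes a map $F$, where
$$g:S^k\times\Sigma\to N,\qquad F:S^k\times N\to M.$$
By Lemma~\ref{L:family},
\begin{equation}\label{E:key}
g(s_0,y)=y,\qquad F(s_0,\cdot)=\be,\qquad F(s,g(s,y))=\al(s).
\end{equation}

Fix a base point $y_0\in\Sigma$ and put
$$z=g(\cdot,y_0)\in\pi_k(N),\qquad u=F(\cdot,y_0)\in\pi_k(M).$$
The sphere $s\mapsto(s,g(s,y_0))$ has class $(\mathrm{id},z)$ in
$\pi_k(S^k\times N)=\pi_k(S^k)\oplus\pi_k(N)$. Applying $F$ and using
\eqref{E:key}, we get
$$\al=u+\be_*z.$$
The map $g$ shows that $[z,e]=0$. Hence $h(\al)=h(u)$ by Lemma~\ref{L:e}.

Now write $a=\be_*\tilde a$ with $\tilde a\in\pi_2(N,y_0)$. The map
$F\circ(\mathrm{id}\times\tilde a):S^k\times S^2\to M$ shows that
$[a,u]=0$. By Theorem~\ref{T:sam},
$$[h(a),h(\al)]=[h(a),h(u)]=0,$$
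contrary to the choice of $\al$ and $a$.
\qed

\subsection{Proofs of the lemmas}\label{SS:proofs}

\Pf{Proof of Lemma \ref{L:family}}
Choose a compatible almost complex structure which is standard near $m_0$
in the given chart, and let $\exp$ be the exponential map of the
resulting metric. On $T_mM$ consider the constant form $\sigma_0=\om_m$
and the form $\sigma_1=\exp_m^*\om$. They agree at the origin, so
$\sigma_t=(1-t)\sigma_0+t\sigma_1$ is symplectic near the origin for
$0\leq t\leq1$. The radial primitive
$$\lambda_v(w)=\int_0^1 s\,(\sigma_1-\sigma_0)_{sv}(v,w)\,ds$$
satisfies $d\lambda=\sigma_1-\sigma_0$ and vanishes at the origin. Define
$X_t$ by $\iota_{X_t}\sigma_t=-\lambda$. Its flow $\psi_t$ fixes the
origin and satisfies $\psi_t^*\sigma_t=\sigma_0$. All these formulas are
smooth in $m$. As $M$ is compact, there is one radius $r>0$ for which all
the maps
$$\phi_m=\exp_m\circ\,\psi_1:\{v\in T_mM:|v|<r\}\to M$$
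are symplectic embeddings, with $\phi_m(0)=m$. For $m=m_0$ we have
$\lambda=0$ near the origin. So, after decreasing $r$, the map
$\phi_{m_0}$ is the given chart.

Let $\eps=\pi\rho^2$ with $0<\rho<r$. Blow up each fibre $\{m\}\times M$
of $M\times M\to M$ in the chart $\phi_m$. That is, delete
$\phi_m(\{|v|<\rho\})$ and collapse the Hopf circles in the boundary
\cite{l}. This operation on the standard ball is $U(2)$-equivariant.
Therefore the blow-ups form a smooth bundle $p:E\to M$ with a smooth
fibrewise symplectic form, and their exceptional spheres form a subbundle
$j:\mathbb P(TM)\to E$. The fibre over $m_0$ is $N$.

In each fibre the form has area $\eps$ on the exceptional sphere and
agrees with $\om$ on cycles outside the ball. Its cohomology class is
thus locally constant in $m$. Moser's stability theorem with parameters
\cite[\S3.2]{ms} now turns smooth local trivializations into symplectic
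ones, so $E$ has structure group $\Symp(N)$.

Finally, choose a continuous function $\chi:[\rho,r]\to[0,1]$ equal to
$0$ near $\rho$ and to $1$ near $r$. On the fibre over $m$ define
$$q(\phi_m(v))=\phi_m\bigl(\chi(|v|)\,v\bigr)\qquad(\rho\leq|v|<r),$$
and let $q$ be the identity outside the chart. Then $q$ sends a
neighbourhood of the exceptional sphere over $m$ to $m$. In particular
$q\circ j=p\circ j$. Every 2-sphere in $M$ can be deformed off the ball
$\phi_{m_0}(\{|v|<r\})$, so $\be$ is surjective on $\pi_2$.
\qed

The other two lemmas use the Pontryagin--Thom construction. Let $S$ be a
closed oriented surface embedded in a closed oriented simply connected
4-manifold $Y$. Its Thom class is represented by a map $\tau_S:Y\to\CP$
which sends the complement of any prescribed tubular neighbourhood of $S$
to the base point. Since this class is Poincar\'e dual to $S$,
\begin{equation}\label{E:thom}
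h\bigl((\tau_S)_*a\bigr)=(a\cdot S)\,x\qquad\text{for } a\in\pi_2(Y).
\end{equation}

\Pf{Proof of Lemma \ref{L:e}}
Take $\tau_\Sigma$ supported in a neighbourhood collapsed by $\be$. Then
$c=(\be,\tau_\Sigma):N\to M\times\CP$ has its image in $M\vee\CP$. As
$e\cdot\Sigma=-1$, we have $h(c_*e)=-x$. So $[z,e]=0$ implies
$$[h(c_*z),x]=0\quad\text{in } A(M\vee\CP).$$
By (W1), the part of $h(c_*z)$ without $x$ is $w=h(\be_*z)$. The part of
the above commutator with exactly one $x$ is therefore $wx\pm xw$. Hence
$w\otimes1\pm1\otimes w=0$ in $A(M)\otimes A(M)$. Since $w$ has degree
$k-1>0$, the two terms lie in different bidegrees, and so $w=0$.
\qed

\Pf{Proof of Lemma \ref{L:long}}
The intersection form of $M$ is nondegenerate of rank at least three.
Diagonalize it over $\Q$ and clear denominators. This gives pairwise
orthogonal classes $a_1,a_2,a_3\in H_2(M;\Z)=\pi_2(M)$ with
$a_i\cdot a_i\neq0$.

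These classes are represented by disjoint embedded oriented surfaces
$S_1,S_2,S_3$. Indeed, start with connected representatives in general
position. For $i<l$, the points of $S_i\cap S_l$ come in pairs of opposite
sign. Join such a pair by an arc in $S_i$ missing all other intersection
points, and replace two small discs in $S_l$ by a thin tube around the
arc. This removes the pair, creates no new intersections, and keeps $S_l$
connected, oriented and in the same homology class.

Choose the maps $\tau_{S_i}$ with disjoint supports. Together they give
$$f:M\to\CP\vee\CP\vee\CP,$$
and $h(f_*a_i)=(a_i\cdot a_i)\,x_i$ by \eqref{E:thom}. Define
$\al_k\in\pi_k(M)$ by
$$\al_2=a_3,\qquad \al_{k+1}=[a_{i(k)},\al_k],$$
where $i(k)=1$ for $k$ even and $i(k)=2$ for $k$ odd. By
Theorem~\ref{T:sam}, $h(f_*\al_k)$ is a nonzero multiple of the iterated
commutator
$$[\,\dots[x_1,[x_2,[x_1,x_3]]]\dots]$$
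with $k-1$ letters. Exactly one term of its expansion ends in $x_3$,
namely the word $\cdots x_1x_2x_1x_3$. This word belongs to the basis in
(W2), so the commutator is nonzero. Thus $h(\al_k)\neq0$ for every
$k\geq2$. Since $[h(a_{i(k)}),h(\al_k)]=\pm h(\al_{k+1})$, we may take
$\al=\al_k$ and $a=a_{i(k)}$.
\qed

\subsection{Final remarks}

\begin{enumerate}
\item The elements found are explicit. They are the clutching classes of
the bundles obtained by moving the centre of the blow-up over the spheres
$[\,\dots[a_1,[a_2,[a_1,a_3]]]\dots]$.

\item The proof of Theorem~\ref{T:infty} uses only a continuous
trivialization of $\al^*E$. Hence these elements still have infinite
order in the homotopy groups of the diffeomorphism and homeomorphism
groups of $N$. This agrees with the robustness pointed out at the end
of \cite{k}.

\item The approach by holomorphic curves yields more than infinite
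generation: it describes the homotopy type of $\Symp(N)$ as that of a
stabilizer \cite{lp,p}. The present argument does not recover that
description.
\end{enumerate}

\end{document}
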